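\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\newtheorem{conj}[te]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{ex}[te]{Example}
\newtheorem{re}[te]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}

\begin{document}
\baselineskip=15pt
\title[Weak separation for even $r$]{Weakly $r$-separated collections for even $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the two conjectures of Danilov, Karzanov and Koshevoy on weakly $r$-separated collections of subsets of $\{1,\dots,n\}$ with $r$ even. We prove that the vertices of every weak membrane in a cubillage of the cyclic zonotope $Z(n,r+2)$ are weakly $r$-separated, which is a stronger form of the first conjecture. The second conjecture predicts the largest size of a weakly $r$-separated collection without double $r$-combs. We show that the predicted value is correct if and only if $n\leq r+3$, and that it is too small by a constant factor when $n$ is large. Finally, we prove that the largest size of a weakly $r$-separated collection has order $n^{r+1}$ for every even $r\geq 4$, and that it is $O(n^3\log n)$ for $r=2$.
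\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Leclerc and Zelevinsky \cite{LZ} introduced strong and weak separation of subsets of $[n]=\{1,\dots,n\}$ in their work on quasi-commuting quantum minors. They proved that the two notions lead to the same largest size of a collection, namely $\binom n2+n+1$. Every inclusion-maximal weakly separated collection has this size, by the work of Danilov--Karzanov--Koshevoy \cite{DKK10} and Oh--Postnikov--Speyer \cite{OPS}. The latter paper also identifies the maximal weakly separated collections of $k$-subsets with the clusters of Pl\"ucker coordinates in the coordinate ring of the Grassmannian.

Strong separation is the first member of a sequence of relations, called $r$-separation. The case $r=2$ was studied by Galashin \cite{Gal}. For arbitrary $r$, Galashin--Postnikov \cite{GP} showed that the largest $r$-separated collections are the vertex sets of the cubillages of an $(r+1)$-dimensional cyclic zonotope, and that their size is
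\[
s_{n,r}=\binom n0+\binom n1+\dots+\binom n{r+1}.
\]

In \cite{DKK}, Danilov--Karzanov--Koshevoy defined weak $r$-separation and developed its theory for odd $r$. They proved that a weakly $r$-separated collection then has at most $s_{n,r}$ members. They also obtained collections of this size from certain hypersurfaces in $(r+2)$-dimensional cubillages, called weak membranes. For even $r$ the bound $s_{n,r}$ fails already when $n=r+2$, because of a pair of sets called a double $r$-comb. They left this case with two conjectures, which we recall below. The first says that a distinguished class of weak membranes still gives weakly $r$-separated collections. The second says that the bound $s_{n,r}$ is restored once double $r$-combs are forbidden. As far as we know, the only upper bound available for even $r$ was $s_{n,r+1}=O(n^{r+2})$, which is immediate from the definition.

In the second section we prove the first conjecture. Our argument applies to all weak membranes, a strengthening that is raised in \cite{DKK} without being conjectured. We also show that the distinguished membranes contain no double $r$-combs, which was left open there. In the third section we disprove the second conjecture for every even $r$ and every $n\geq r+4$, and we verify its bound for all smaller $n$. In the last section we look for the correct bound. We prove that for even $r\geq 4$ a weakly $r$-separated collection has $O(n^{r+1})$ members, with or without double combs, and this order is best possible. For $r=2$ our upper and lower bounds differ by a factor of order $\log n$. The same proof gives the exact order of the largest number of $k$-sets cut from $n$ points in the plane by graphs of polynomials of a given odd degree at least $5$.

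\subsection{Notation and set-up}
Throughout the paper, $r$ is a positive integer and
\[
d=r+2.
\]
For $v\in\R^n$ we write $\sigma(v)=v_1+\dots+v_n$. If we delete the zero entries of $v$, the remaining entries fall into maximal blocks of constant sign, and we denote the number of these blocks by $b(v)$. Equivalently, $b(v)$ is the largest length of a subsequence of $v$ whose terms are non-zero and alternate in sign. The indicator vector of $A\subseteq[n]$ is $\one_A$, and we put $b(A,B)=b(\one_B-\one_A)$. We write
\[
A\prec B\quad\text{if}\quad b(A,B)=d\ \text{ and }\ \max(A\triangle B)\in B.
\]

\begin{de}[\cite{DKK}, Section 1 and Appendix B]
A collection $\cW$ of subsets of $[n]$ is \emph{$r$-separated} if $b(A,B)\leq r+1$ for all $A,B\in\cW$. It is \emph{weakly $r$-separated} if for all $A,B\in\cW$ we have $b(A,B)\leq d$, and $|B|\leq|A|$ whenever $A\prec B$. For even $r$, a pair $\{A,B\}$ is a \emph{double $r$-comb} if $b(A,B)=|A\triangle B|=d$.
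\end{de}

Thus the two sets of a double $r$-comb have the same size, and the $d$ elements of their symmetric difference belong to them alternately. We denote by $w_{n,r}$ the largest size of a weakly $r$-separated collection of subsets of $[n]$. For even $r$, we denote by $w^{\circ}_{n,r}$ the largest size of such a collection without double $r$-combs.

Let $n\geq d$, fix real numbers $t_1<\dots<t_n$, and let $\xi\colon\R^n\to\R^d$ be the linear map whose $i$th column is $(1,t_i,\dots,t_i^{d-1})$. The \emph{cyclic zonotope} is $Z(n,d)=\xi([0,1]^n)$, and a \emph{cubillage} is a fine zonotopal tiling of it. We always identify a cubillage with its lift to the unit cube. So a cubillage $Q$ is a union of $d$-dimensional faces of $[0,1]^n$, called its \emph{cubes}, which $\xi$ maps bijectively onto $Z(n,d)$. The vertices of $Q$ are indicator vectors, and we regard them as subsets of $[n]$.

\begin{prop}[\cite{GP}; see \cite{DKK}, (2.2)]\label{gp}
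Any two vertices $A,B$ of a cubillage of $Z(n,d)$ satisfy $b(A,B)\leq d$.
\end{prop}

The hyperplanes $\sigma=h$, for $h\in\mathbb Z$, cut each cube of $Q$ into $d$ \emph{fragments}. The fragments and their faces form a polyhedral complex with the same vertices as $Q$, called the \emph{fragmentation} of $Q$. Its cells of dimension $d-1$ are of two kinds. A \emph{vertical} cell is a piece of a facet of a cube, and a \emph{horizontal} cell is a section of a cube by one of the hyperplanes. For a small $\varepsilon>0$, let
\[
\pi^\varepsilon(x_1,\dots,x_d)=(x_1-\varepsilon x_d,\,x_2,\dots,x_{d-1}).
\]
This is the projection along the last coordinate axis, tilted slightly in the direction in which $\sigma$ increases.

\begin{de}[\cite{DKK}, Section 6 and Appendix B]
A \emph{weak membrane}, or \emph{w-membrane}, of $Q$ is a subcomplex $M$ of the fragmentation which $\pi^\varepsilon\xi$ maps bijectively onto $\pi^\varepsilon(Z(n,d))$. Its vertex set is denoted by $V(M)$. When $d$ is even, the horizontal cell through the centre of a cube is the \emph{middle section} of that cube, and an \emph{e-membrane} is a w-membrane that contains no middle section.
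\end{de}

It is shown in \cite{DKK} that every e-membrane has exactly $s_{n,r}$ vertices. The two conjectures are the following.

\begin{conj}[\cite{DKK}, Conjecture 2]\label{conjA}
For even $r$, the vertex set of every e-membrane of a cubillage of $Z(n,r+2)$ is weakly $r$-separated.
\end{conj}

\begin{conj}[\cite{DKK}, Conjecture 3]\label{conjB}
For even $r$, we have $w^{\circ}_{n,r}=s_{n,r}$. Moreover, every weakly $r$-separated collection of size $s_{n,r}$ without double $r$-combs is the vertex set of an e-membrane.
\end{conj}

\section{Weak separation of membranes}

In this section we prove Conjecture \ref{conjA}. A w-membrane is defined by the injectivity of one linear map. We show that a large family of linear maps is then injective on it, and that any pair of sets which violates weak separation is identified by a map from this family.

\subsection{Changing the projection}
For $2\leq e\leq n$, we call a linear map $\R^n\to\R^e$ \emph{positive} if all maximal minors of its matrix are positive. The first lemma is a standard application of the Brouwer degree.

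\begin{lem}\label{degree}
Let $P_0,P\colon\R^n\to\R^e$ be positive, and put $K_0=P_0([0,1]^n)$ and $K=P([0,1]^n)$. Let $N\subseteq[0,1]^n$ be a finite polyhedral complex which $P_0$ maps bijectively onto $K_0$. Suppose that the piecewise affine map
\[
F=P\circ(P_0|_N)^{-1}\colon K_0\to K
\]
has positive Jacobian on the image of every $e$-dimensional cell of $N$. Then $P$ maps $N$ bijectively onto $K$.
\end{lem}

\begin{proof}
Let $\eta_1,\dots,\eta_n$ be the columns of $P$. The facets of the zonotope $K$ are the sets on which the functionals
\[
\lambda(x)=\pm\det(\eta_{i_1},\dots,\eta_{i_{e-1}},x),\qquad i_1<\dots<i_{e-1},
\]
attain their maxima. The preimage of such a facet in $[0,1]^n$ is the face given by $z_i=1$ when $\lambda(\eta_i)>0$ and $z_i=0$ when $\lambda(\eta_i)<0$. Its free coordinates are $i_1,\dots,i_{e-1}$, so $P$ is injective on it. Hence the union $R$ of these faces is mapped bijectively onto $\partial K$. The signs of the numbers $\lambda(\eta_i)$ are the same for all positive maps, so $R$ is also the preimage of $\partial K_0$ under $P_0$, and is mapped bijectively onto it. Therefore $R\subseteq N$, and $F$ restricts to a homeomorphism $\partial K_0\to\partial K$.

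It follows that $F$ has degree $\pm1$ at every interior point of $K$. In particular, $F$ is surjective. Since all Jacobians are positive, a generic point of $K$ has exactly one preimage.

Let $x$ be an interior point of $K_0$. As $F$ is injective on each cell, $x$ is the only preimage of $F(x)$ in a small closed ball $U$ around $x$. So the degree of $F|_U$ is defined and constant on a neighbourhood of $F(x)$. This neighbourhood contains generic points of $F(U)$, at which the degree is positive, and hence it is contained in $F(U)$. Thus $F$ is open on the interior of $K_0$, and it maps that interior into the interior of $K$. If two distinct points had the same image, they would both be interior points. Then all points in some non-empty open set would have at least two preimages, which is a contradiction.
\end{proof}

Taking $N=Q$ and $P_0=\xi$, we obtain the following known fact.

\begin{co}\label{anyxi}
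Every positive map $\R^n\to\R^d$ sends a cubillage of $Z(n,d)$ bijectively onto the image of $[0,1]^n$.
\end{co}

\begin{de}
A linear map $P\colon\R^n\to\R^{d-1}$ is \emph{admissible} if both $P$ and $\widehat P=(P,\sigma)\colon\R^n\to\R^d$ are positive. The matrix of $\widehat P$ is that of $P$ with a last row of ones added.
\end{de}

The map $P_0=\pi^\varepsilon\xi$ is admissible. Indeed, for small $\varepsilon$ its maximal minors are close to Vandermonde determinants. Subtracting the first row of $\widehat P_0$ from the last one shows that each maximal minor of $\widehat P_0$ is $\varepsilon$ times a Vandermonde determinant.

\begin{prop}\label{inj}
Let $G$ be a $(d-1)$-dimensional cell of the fragmentation of $Q$. Every admissible map is injective on $G$, and all admissible maps induce the same orientation on $G$. Consequently, every admissible map $P$ sends every w-membrane bijectively onto $P([0,1]^n)$.
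\end{prop}

\begin{proof}
For $T\subseteq[n]$, let $\R^T$ be the corresponding coordinate subspace. A vertical cell is parallel to some $\R^T$ with $|T|=d-1$, and the claim about $G$ follows from the positivity of $P$.

A horizontal cell is parallel to $H=\R^T\cap\ker\sigma$ for some $T$ with $|T|=d$. The restrictions of $\widehat P$ and $\widehat P_0$ to $\R^T$ have positive determinant. The automorphism $\widehat P\circ(\widehat P_0|_{\R^T})^{-1}$ of $\R^d$ preserves the last coordinate, so its restriction to $\R^{d-1}\times\{0\}$ also has positive determinant. This restriction is $P\circ(P_0|_H)^{-1}$.

The last statement now follows from Lemma \ref{degree}.
\end{proof}

\subsection{Vertex sets of weak membranes}
We now produce admissible maps with a prescribed vector in the kernel.

\begin{lem}\label{kernel}
Let $I_1<\dots<I_d$ be a partition of $[n]$ into intervals. Suppose that $v\in\R^n$ satisfies $\sigma(v)>0$ and
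\[
a_j:=(-1)^{d-j}\sum_{i\in I_j}v_i>0\qquad(j=1,\dots,d).
\]
Then $Pv=0$ for some admissible map $P$.
\end{lem}

\begin{proof}
Put $c_j=\prod_{l\in[d],\,l\neq j}(j-l)$, a number of sign $(-1)^{d-j}$. By Lagrange interpolation, for a polynomial $q$ of degree at most $d-1$ we have
\begin{equation}\label{lagrange}
\sum_{j=1}^d\frac{q(j)}{c_j}=\text{the coefficient of $t^{d-1}$ in $q$}.
\end{equation}
For $i\in I_j$ and a real parameter $\delta$, let $\tau_i=j+\delta i$. For $y\in\R_{>0}^d$, let $g_y$ be the polynomial of degree at most $d-1$ with $g_y(j)=1/y_j$ for all $j\in[d]$. Consider
\[
\Psi(y,\delta)=\sum_{i=1}^n\frac{v_i}{g_y(\tau_i)}\,(1,\tau_i,\dots,\tau_i^{d-1})\in\R^d.
\]
This function is smooth near every point $(y,0)$, and
\[
\Psi(y,0)=\sum_{j=1}^d(-1)^{d-j}a_jy_j\,(1,j,\dots,j^{d-1})
\]
is an invertible linear function of $y$. Let $y^0_j=1/(a_j|c_j|)$. By (\ref{lagrange}), we have $\Psi(y^0,0)=(0,\dots,0,1)$, and the coefficient of $t^{d-1}$ in $g_{y^0}$ is
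\[
\sum_{j=1}^d\frac{a_j|c_j|}{c_j}=\sigma(v)>0.
\]

By the implicit function theorem, for small $\delta>0$ there is a point $y$ close to $y^0$ with $\Psi(y,\delta)=(0,\dots,0,1)$. If $\delta$ is small enough, then $\tau_1<\dots<\tau_n$, the polynomial $g=g_y$ is positive at every $\tau_i$, and its coefficient $\gamma$ of $t^{d-1}$ is positive. Let $P$ have the columns
\[
g(\tau_i)^{-1}(1,\tau_i,\dots,\tau_i^{d-2}).
\]
Then $P$ is positive and $Pv=0$. The columns of $\widehat P$ are $g(\tau_i)^{-1}(1,\tau_i,\dots,\tau_i^{d-2},g(\tau_i))$. Up to the positive factors $g(\tau_i)^{-1}$, each maximal minor of $\widehat P$ is therefore $\gamma$ times a Vandermonde determinant. So $P$ is admissible.
\end{proof}

\begin{te}\label{membrane}
For every $r\geq1$, the vertex set of every w-membrane of a cubillage of $Z(n,r+2)$ is weakly $r$-separated. In particular, Conjecture {\rm\ref{conjA}} is true.
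\end{te}

\begin{proof}
Let $A$ and $B$ be vertices of a w-membrane. By Proposition \ref{gp}, we have $b(A,B)\leq d$. Suppose that $A\prec B$ and $|B|>|A|$. The vector $v=\one_B-\one_A$ has $d$ blocks, the last of them is positive, and $\sigma(v)>0$. Choose intervals $I_1<\dots<I_d$ partitioning $[n]$, each containing one block. Lemma \ref{kernel} gives an admissible map $P$ with $P\one_A=P\one_B$, contrary to Proposition \ref{inj}.
\end{proof}

\begin{re}
For odd $r$, Theorem \ref{membrane} is \cite[Theorem 6.4]{DKK}, where it is proved by following a sequence of flips. The even case is the new one.
\end{re}

\subsection{Double combs in membranes}
The same family of maps detects double combs.

\begin{te}\label{nocomb}
Let $r$ be even. If two vertices of a w-membrane $M$ form a double $r$-comb, then $M$ contains a middle section. Hence the vertex set of an e-membrane contains no double $r$-comb.
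\end{te}

\begin{proof}
Let $Q$ be the cubillage and let $P$ be admissible. By Proposition \ref{inj}, for each $z\in Q$ there is a unique $z_P\in M$ with $Pz_P=Pz$. The function $h_P(z)=\sigma(z)-\sigma(z_P)$ is continuous. By Corollary \ref{anyxi} applied to $\widehat P$, it vanishes exactly on $M$. So it has a constant sign on the interior of each fragment.

We first show that this sign does not depend on $P$. Suppose that a fragment has a facet $G$ in $M$. Take a point $z$ in the relative interior of $G$, a basis $g_1,\dots,g_{d-1}$ of the vectors parallel to $G$, and a vector $u$ pointing from $z$ into the interior of the fragment. Let $g$ be the vector parallel to $G$ with $Pg=Pu$. For small $s>0$ we have $(z+su)_P=z+sg$, and so
\[
h_P(z+su)=s\,\sigma(u-g)=s\,\frac{\det(\widehat Pg_1,\dots,\widehat Pg_{d-1},\widehat Pu)}{\det(Pg_1,\dots,Pg_{d-1})}.
\]
The sign of the numerator is independent of $P$ because $\widehat P$ is positive. The sign of the denominator is independent of $P$ by Proposition \ref{inj}. Any other fragment can be joined to one of this kind by crossing facets that are not in $M$, and the sign of $h_P$ does not change across such a facet. This proves the claim.

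Now let $A\prec B$ be a double $r$-comb in $V(M)$. Choose intervals $I_1<\dots<I_d$ partitioning $[n]$, each containing one element of $A\triangle B$, and put $y=(\one_A+\one_B)/2$. Let $\xi_\delta$ have the columns $(1,\tau_i,\dots,\tau_i^{d-1})$, where $\tau_i=j+\delta i$ for $i\in I_j$. For small $\delta>0$, Corollary \ref{anyxi} gives a point of $Q$ with the same image under $\xi_\delta$ as $y$. By compactness, there is a point $z\in Q$ with $\xi_0z=\xi_0y$, that is,
\[
\sum_{i\in I_j}z_i=\sum_{i\in I_j}y_i\in\tfrac12+\mathbb Z\qquad(j=1,\dots,d).
\]
A cube of $Q$ containing $z$ must have a free coordinate in every $I_j$. It has only $d$ free coordinates, so they all equal $1/2$ at $z$, and $z$ is the centre of this cube.

Let $z^+$ and $z^-$ be obtained from $z$ by increasing and by decreasing one free coordinate by $1/4$. These points lie in the interiors of the two fragments adjacent to the middle section. Both $z^+-\one_A$ and $\one_B-z^-$ satisfy the hypotheses of Lemma \ref{kernel}. Hence there are admissible maps $P$ and $P'$ with $h_P(z^+)=1/4$ and $h_{P'}(z^-)=-1/4$. By the claim, $h_P(z^-)<0$. So $h_P$ has opposite signs on the two fragments, and it vanishes on the middle section between them.
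\end{proof}

\section{Collections without double combs}

In this section $r$ is even and $d=2m$, so that $m\geq2$. We determine the pairs $(n,r)$ for which $w^\circ_{n,r}=s_{n,r}$, and then we estimate the failure of this equality for large $n$.

\subsection{Sets with few runs}
A \emph{run} of $A\subseteq[n]$ is a maximal interval of $[n]$ on which $\one_A$ is constant. The runs contained in $A$ will be called the \emph{intervals} of $A$, and the other runs its \emph{gaps}. Let $\rho(A)$ be the number of runs, and put
\begin{align*}
\cR&=\{A:\rho(A)\leq d-1\}, & \cF&=\{A:\rho(A)=d,\ n\notin A\},\\
\cB&=\{A:\rho(A)=d,\ n\in A\}, & \cC&=\{A:\rho(A)=d+1,\ n\notin A\}.
\end{align*}
The collections $\cR\cup\cF$ and $\cR\cup\cB$ are the familiar vertex sets of the front and rear sides of $Z(n,d)$, although we will not use this. Every member of $\cF\cup\cB\cup\cC$ has exactly $m$ intervals, and every member of $\cF$ contains $1$. Counting the positions at which a run ends, we get
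\begin{equation}\label{count}
|\cR|+|\cF|=2\sum_{j=0}^{d-2}\binom{n-1}{j}+\binom{n-1}{d-1}=s_{n,r}.
\end{equation}
A subscript restricts the size of the sets. For instance, $\cF_k$ consists of the $k$-element members of $\cF$. The reflection $i\mapsto n+1-i$ is a bijection from $\cF_k$ to $\cB_k$.

\begin{lem}\label{runs}
If $A,B\in\cR\cup\cF\cup\cB\cup\cC$, then $b(A,B)\leq d$. If moreover $A\prec B$, then $A\in\cF\cup\cC$ and $B\in\cB\cup\cC$.
\end{lem}

\begin{proof}
Let $j=b(A,B)>0$, and assume that $\max(A\triangle B)\in B$. Both sets have at least $j$ runs. If $n\notin B$, then $\rho(B)\geq j+1$, and if $n\in A$, then $\rho(A)\geq j+1$. On the other hand, a set in one of the four collections has at most $d$ runs if it contains $n$, and at most $d+1$ runs otherwise. The inequalities for $B$ give $j\leq d$, with equality only if $B\in\cB\cup\cC$. When $j=d$, the inequalities for $A$ give $n\notin A$ and $\rho(A)\geq d$.
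\end{proof}

In particular, $\cR\cup\cF$ is $r$-separated, and so $w^\circ_{n,r}\geq s_{n,r}$. To do better, we use $\cF$ for the large sets and $\cB$ for the small sets, and we are free to choose the sets of one intermediate size. An extension of this kind is used for odd $r$ in \cite[Section 4]{DKK}.

\begin{prop}\label{glue}
Let $\cX\subseteq\cF_k\cup\cB_k\cup\cC_k$ contain no double $r$-comb. Then
\[
\cW=\cR\cup\cB_{<k}\cup\cX\cup\cF_{>k}
\]
is weakly $r$-separated, contains no double $r$-comb, and has $s_{n,r}+|\cX|-|\cF_k|$ members.
\end{prop}

\begin{proof}
By Lemma \ref{runs}, any $A,B\in\cW$ satisfy $b(A,B)\leq d$, and $A\prec B$ implies that $A,B\notin\cR$ and $|B|\leq k\leq|A|$. So $\cW$ is weakly $r$-separated, and both sets of a double $r$-comb in $\cW$ would lie in $\cX$. The size follows from (\ref{count}) and $|\cB_{<k}|=|\cF_{<k}|$.
\end{proof}

\begin{lem}\label{comb}
Let $A\prec B$ be a double $r$-comb in $\cF\cup\cB\cup\cC$, and let $A\triangle B=\{p_1<\dots<p_d\}$. Then $A\cup B\subseteq[p_1,p_d]$. For each $j<d$, the integers strictly between $p_j$ and $p_{j+1}$ either all belong to $A\cap B$, or all lie outside $A\cup B$.
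\end{lem}

\begin{proof}
The elements $p_1,p_3,\dots,p_{d-1}$ lie in different intervals of $A$, so each of the $m$ intervals of $A$ contains one of them. Likewise, each interval of $B$ contains one of $p_2,p_4,\dots,p_d$. Let $x\in A\cap B$. If $x<p_1$, then the interval of $B$ through $x$ would contain $p_1\notin B$. If $x>p_d$, then the interval of $A$ through $x$ would contain $p_d\notin A$. So $p_j<x<p_{j+1}$ for some $j$. Of the two intervals through $x$, one reaches $p_j$ and the other reaches $p_{j+1}$. Hence every integer strictly between $p_j$ and $p_{j+1}$ lies in $A\cup B$, and therefore in $A\cap B$.
\end{proof}

\subsection{The range of the conjectured bound}

\begin{te}\label{range}
Let $r=2m-2\geq2$. If $n\leq r+3$, then $w^\circ_{n,r}=s_{n,r}$. If $n\geq r+4$, then
\[
w^\circ_{n,r}\geq s_{n,r}+\binom{n-m-2}{m-1}>s_{n,r}.
\]
In particular, Conjecture {\rm\ref{conjB}} is false for every even $r$.
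\end{te}

\begin{proof}
We already know that $w^\circ_{n,r}\geq s_{n,r}$. For $n<d$ we have $s_{n,r}=2^n$. For $n=d$ we have $s_{n,r}=2^n-1$, and the odd and the even numbers form a double $r$-comb. So equality holds in both cases.

Let $n=d+1=2m+1$, so that $s_{n,r}=2^n-(2m+2)$. For $i\in\mathbb Z_n$, let $S_i=\{i+2,i+4,\dots,i+2m\}$, with elements taken modulo $n$. These $n$ sets are distinct, because $m$ and $n$ are coprime, and every pair $\{S_i,S_{i+1}\}$ is a double $r$-comb. These pairs form a cycle of length $2m+1$, so a collection without double $r$-combs misses at least $m+1$ of the sets $S_i$. For the same reason it misses at least $m+1$ of their complements, which have a different size. Hence it has at most $s_{n,r}$ members.

Now let $n\geq d+2$, and take $k=m+1$. A member of $\cF_k\cup\cB_k$ has one interval of length $2$, and its other intervals have length $1$. Call it \emph{late} if all its gaps of length at least $2$ lie to the left of the interval of length $2$. Let $\cX$ consist of the late members of $\cB_k$ and the members of $\cF_k$ that are not late.

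Suppose that $A\prec B$ is a double $r$-comb in $\cX$, with $A\triangle B=\{p_1<\dots<p_d\}$. By Lemma \ref{runs}, $A\in\cF_k$ and $B\in\cB_k$. The intersection $A\cap B$ has a single element $x$. By Lemma \ref{comb}, the numbers $x-1$ and $x+1$ are two consecutive $p_j$, so in both sets the interval of length $2$ is the one containing $x$. In both sets, each of the $d$ runs contains exactly one $p_j$. So a gap has length at least $2$ if and only if it meets $O=[n]\setminus(A\cup B)$. It follows that each of $A$ and $B$ is late if and only if $O$ lies to the left of $x$. This is impossible, since $B$ is late and $A$ is not.

It remains to count. Let $e=n-d-1\geq1$, and let $D(j)$ be the number of ways of writing $e$ as an ordered sum of $j$ non-negative integers, so that $D(0)=0$. To specify a late set whose $j$th interval has length $2$, we distribute $e$ extra elements among the gaps to the left of that interval. There are $j$ such gaps for a member of $\cB_k$, and $j-1$ for a member of $\cF_k$. Therefore
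\[
|\cX|-|\cF_k|=\sum_{j=1}^m\bigl(D(j)-D(j-1)\bigr)=D(m)=\binom{n-m-2}{m-1},
\]
and Proposition \ref{glue} completes the proof.
\end{proof}

\begin{ex}
Let $r=2$ and $n=6$, so that $s_{6,2}=42$. We write $145$ for $\{1,4,5\}$, and so on. The collection $\cR$ has $32$ members, and
\[
\cB_2=\{26,36,46\},\qquad \cF_3=\{124,125,134,145\},\qquad \cF_4=\{1235,1245,1345\}.
\]
The only late member of $\cF_3$ is $145$, while $\cB_3$ has three late members, namely $256$, $346$ and $356$. We obtain the weakly $2$-separated collection
\[
\cR\cup\cB_2\cup\{124,125,134,256,346,356\}\cup\cF_4,
\]
which has $44$ members and no double $2$-comb.
\end{ex}

\begin{re}
The second assertion of Conjecture \ref{conjB} also fails for $n\geq r+4$. Every w-membrane has $\emptyset$ as a vertex, since the origin is the only point of $[0,1]^n$ in the kernel of $\pi^\varepsilon\xi$. The collection of Theorem \ref{range} has a subcollection of size $s_{n,r}$ that omits $\emptyset$.
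\end{re}

\subsection{Large values of $n$}
When $k$ is proportional to $n$, the gain has the same order as $s_{n,r}$ itself.

\begin{te}\label{factor}
Let $r=2m-2\geq2$ be fixed. Then
\[
\liminf_{n\to\infty}\frac{w^\circ_{n,r}}{s_{n,r}}\geq
1+\frac12\binom{2m-1}{m}\frac{(m-1)^{m-1}m^m}{(2m-1)^{2m-1}}.
\]
For $r=2$ the right-hand side equals $11/9$.
\end{te}

\begin{proof}
Let $\cX$ consist of the sets $A\in\cC_k$ such that $\min A$ is even and $\min A+1\in A$. Suppose that $A\prec B$ is a double $r$-comb in $\cX$. In the notation of Lemma \ref{comb}, we have $p_1=\min A$ and $\min B>p_1$. Since $p_1+1\in A$ and $p_2\notin A$, we have $p_1+1<p_2$, and so $p_1+1\in B$. Thus $\min B=\min A+1$ is odd, which is a contradiction.

A member of $\cC_k$ is determined by the lengths of its $m$ intervals and of its $m+1$ gaps. If the first interval has length at least $2$, there are $\binom{k-2}{m-1}$ choices for the lengths of the intervals. There are $\binom{n-k-1}{m}$ choices for the lengths of the gaps. In at least half of these the first gap has odd length, because moving one element from an even first gap to the last gap is an injective operation. An odd first gap means that $\min A$ is even. Proposition \ref{glue} now gives
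\[
w^\circ_{n,r}\geq s_{n,r}+\frac12\binom{k-2}{m-1}\binom{n-k-1}{m}-\binom{k-1}{m-1}\binom{n-k-1}{m-1},
\]
where the last term is $|\cF_k|=O(n^{2m-2})$. We take $k=\lfloor(m-1)n/(2m-1)\rfloor$ and divide by $s_{n,r}\sim n^{2m-1}/(2m-1)!$.
\end{proof}

\section{The size of weakly $r$-separated collections}

In this section we bound $w_{n,r}$ from above. We repeatedly add neighbouring coordinates of the indicator vectors, and we count how many vectors become equal at each step.

\subsection{Merging neighbouring coordinates}
A \emph{box} is a set of the form $\{0,\dots,c_1\}\times\dots\times\{0,\dots,c_p\}$, and $c_i$ is the \emph{capacity} of its $i$th coordinate.

\begin{de}
For a positive integer $e$, an \emph{$e$-family} is a subset $\cU$ of a box such that $\sigma(u)=\sigma(u')$ and $b(u-u')\leq e$ for all $u,u'\in\cU$.
\end{de}

A coordinate $x$ of capacity $c+c'$ can be \emph{split} into the two coordinates $\min(x,c)$ and $\max(x-c,0)$, of capacities $c$ and $c'$. Both are non-decreasing functions of $x$, and their sum is $x$. So splitting turns an $e$-family into an $e$-family of the same size. In the other direction, we \emph{merge} the coordinates $i$ and $i+1$ by replacing them with their sum. The next lemma counts the resulting coincidences. It is a variant of the counting of twins in the proof of Sauer's lemma \cite{Sau} and in \cite[Section 4]{DKK}, where a coordinate is deleted. Merging has the advantage that it preserves $\sigma$.

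\begin{lem}\label{merge}
Let $e\geq3$, let $\cU$ be an $e$-family, and let $\cU'$ be its image after merging the coordinates $i$ and $i+1$. Then $\cU'$ is an $e$-family. If every $(e-2)$-family in the box containing $\cU$ has at most $L$ members, then
\[
|\cU|\leq|\cU'|+c_ic_{i+1}L.
\]
\end{lem}

\begin{proof}
A non-zero sum of two numbers has the sign of one of them, so merging does not increase $b$. Hence $\cU'$ is an $e$-family.

From each fibre of $\cU\to\cU'$ remove the vector with the smallest $i$th coordinate. This leaves $|\cU|-|\cU'|$ vectors. Let $\alpha$ be the vector with entry $-1$ in position $i$, entry $1$ in position $i+1$, and zeros elsewhere. For each remaining vector $u$ there is an integer $a>0$ with $u+a\alpha\in\cU$. Hence $1\leq u_i\leq c_i$ and $0\leq u_{i+1}\leq c_{i+1}-1$. So the value of $(u_i,u_{i+1})$ divides the remaining vectors into at most $c_ic_{i+1}$ classes, and it suffices to show that each class is an $(e-2)$-family.

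Let $u$ and $u'$ be in the same class, with $u+a\alpha$ and $u'+a'\alpha$ in $\cU$, where $a,a'>0$. The vector $v=u-u'$ vanishes in positions $i$ and $i+1$, and both $v+a\alpha$ and $v-a'\alpha$ are differences of members of $\cU$. Take an alternating subsequence of $v$ of length $b(v)$. One of the pairs of signs $(-,+)$ and $(+,-)$ can be inserted in positions $i$ and $i+1$ so that the subsequence remains alternating. Thus one of the two differences has at least $b(v)+2$ blocks, and $b(v)\leq e-2$.
\end{proof}

The order of the merges matters. We carry them out in rounds, each of which halves the number of coordinates. The factor $c_ic_{i+1}$ then becomes large only when few coordinates are left, and at that stage the $2$-families are small.

\begin{prop}\label{level}
Let $N=2^q\geq2$, and let $\cU\subseteq\{0,1\}^N$ be an $e$-family with $e\geq3$. If $e\neq4$, then $|\cU|\leq N^{e-1}$. If $e=4$, then $|\cU|\leq N^3\log_2N$.
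\end{prop}

\begin{proof}
For $e\geq1$ and $0\leq j\leq q$, let $f_e(j)$ be the largest size of an $e$-family in the box with $2^j$ coordinates, each of capacity $N/2^j$. We have $f_e(0)=1$, and we want to bound $f_e(q)$.

Let $e\geq3$ and $j\geq1$. Group the $2^j$ coordinates into consecutive pairs, and merge these pairs one after another. At every intermediate stage, an $(e-2)$-family has at most $f_{e-2}(j)$ members, since the merged coordinates can be split again. Applying Lemma \ref{merge} to each of the $2^{j-1}$ pairs, we get $f_e(j)\leq f_e(j-1)+2^{j-1}(N/2^j)^2f_{e-2}(j)$. Hence
\begin{equation}\label{rec}
f_e(j)\leq1+N^2\sum_{i=1}^j2^{-i-1}f_{e-2}(i).
\end{equation}

A non-zero vector with sum $0$ has at least two blocks, so $f_1(j)=1$. For $e=2$ we use a form of Lov\'asz's argument for halving lines \cite{Lov}. Let $v$ be the difference of two distinct members of a $2$-family, and let $\theta$ be a real number lying between the positions of its two blocks. The non-zero numbers $(i-\theta)v_i$ all have the same sign and $\sigma(v)=0$, so $\sum_i iv_i\neq0$. Thus $u\mapsto\sum_i iu_i$ is injective on the family. If the common sum is $k\leq N$, this function takes integer values between $k$ and $2^jk$. Therefore
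\[
f_2(j)\leq(2^j-1)N+1\leq2^jN.
\]

Substituting this into (\ref{rec}) gives
\[
f_4(j)\leq1+jN^3/2\leq jN^3\qquad(j\geq1),
\]
which proves the case $e=4$. Since $\sum_{i\geq1}i2^{-i-1}=1$, another application of (\ref{rec}) gives $f_6(j)<1+N^5$, that is, $f_6(j)\leq N^5$ for all $j$. Finally, if $f_{e-2}(j)\leq N^{e-3}$ for all $j$, then (\ref{rec}) gives $f_e(j)\leq1+N^{e-1}/2\leq N^{e-1}$. Starting from $e=1$ and from $e=6$, this covers all remaining cases.
\end{proof}

\subsection{The main bound}

\begin{te}\label{main}
For every even $r\geq4$ we have
\[
s_{n,r}\leq w^\circ_{n,r}\leq w_{n,r}\leq(4n)^{r+1},
\]
so both $w^\circ_{n,r}$ and $w_{n,r}$ have order $n^{r+1}$ as $n\to\infty$. For $r=2$ we have
\[
\Bigl(\frac{11}{54}-o(1)\Bigr)n^3\leq w^\circ_{n,2}\leq w_{n,2}\leq(4n)^3\log_2(4n).
\]
\end{te}

\begin{proof}
The lower bounds were proved in the previous section. For the upper bounds we pad the sets to a common size, as is done for $r=1$ in \cite[Section 12]{OPS}. Let $\cW$ be weakly $r$-separated, and send $A\in\cW$ to the vector $(\one_A,\,n-|A|)$, whose sum is $n$. The difference of two such vectors is
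\[
(\one_B-\one_A,\,|A|-|B|).
\]
If $b(A,B)\leq d-1$, it has at most $d$ blocks. Otherwise we may assume that $A\prec B$. Then the last block of $\one_B-\one_A$ is positive and $|A|-|B|\geq0$, so the last coordinate creates no new block. We have thus obtained a $d$-family of size $|\cW|$.

Split the last coordinate into $n$ coordinates of capacity $1$. Then append zero coordinates until their total number $N$ is a power of $2$, with $2n\leq N<4n$. The result follows from Proposition \ref{level} with $e=d=r+2$.
\end{proof}

\begin{re}
We do not know whether the logarithm is needed for $r=2$. For even $r\geq4$ we have not determined the constant in front of $n^{r+1}$. By Theorem \ref{factor}, it cannot be $1/(r+1)!$, which is its value for odd $r$.
\end{re}

\subsection{Sets cut off by graphs of polynomials}
Let $S$ be a set of $n$ points in the plane. A \emph{$k$-set of degree $D$} is a $k$-element subset of $S$ which consists of all points of $S$ lying strictly below the graph of some polynomial of degree at most $D$. For $D=1$, counting these sets is the classical $k$-set problem. T\'oth \cite{Toth} showed that there can be $ne^{\Omega(\sqrt{\log n})}$ of them, so the bound $N^{e-1}$ of Proposition \ref{level} is false for $e=2$. Exact counts for some other families of algebraic curves were obtained by Leroux--Rademacher \cite{LR}. For even $D$ the bound $O(n^D)$ follows from the results of \cite{DKK} for $r=D-1$. We can now treat odd degrees.

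\begin{co}
Let $D\geq5$ be odd. For every $k$, a set of $n$ points in the plane has at most $(2n)^D$ $k$-sets of degree $D$, and the order $n^D$ is attained for suitable $S$ and $k$. For $D=3$ there are at most $(2n)^3\log_2(2n)$ such sets.
\end{co}

\begin{proof}
Number the points of $S$ in order of non-decreasing abscissa. Let $A$ and $B$ be cut off by the polynomials $p_A$ and $p_B$. Then $p_B-p_A$ is positive at the abscissae of the points of $B\setminus A$, and negative at those of $A\setminus B$. Hence $b(A,B)\leq D+1$, and the indicator vectors of the $k$-sets form a $(D+1)$-family. The upper bounds follow from Proposition \ref{level}, with $N\geq2$ a power of $2$ between $n$ and $2n$.

For a generic set $S$, the conditions that the graph passes through a point of $S$ define $n$ hyperplanes in general position in the space $\R^{D+1}$ of polynomials. They divide this space into at least $\binom n{D+1}$ regions, and different regions cut off different subsets. So for some $k$ there are at least $\binom n{D+1}/(n+1)$ $k$-sets of degree $D$.
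\end{proof}

\end{document}
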